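# Quantum Noise and Activated Transport in Disordered Wires at Low Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether interaction and zero-point noise can keep a disordered wire conducting at low temperature. In the first part of the paper we consider a segment with no one-electron levels near the Fermi energy. We construct its influence functional by a convergent expansion and show that the segment blocks the current even when it is weakly coupled to an arbitrary quantum environment. In the second part we apply this to a wire of any width, at any nonzero disorder and any electron density. Below a coupling threshold independent of temperature and length, charge transfer is slower than diffusive up to times exponentially long in $1/T$. For screened interaction the Kubo conductivity, measured on such times, obeys an Arrhenius bound. Thus in this range of couplings no residual decoherence restores diffusion.

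## 1. Introduction

Anderson localization is an interference effect. A coherent disordered wire is an insulator, and it conducts only because the electron loses its phase after a time $\tau_\varphi$. Even slow dephasing suffices: in Thouless's picture it gives a diffusion constant $D\sim l_{\rm loc}^2/\tau_\varphi$ [1].

Motivated by the observed saturation of $\tau_\varphi$ [2], Golubev and Zaikin argued that zero-point noise produces a rate $1/\tau_\varphi\simeq e^2v_F/\pi\sigma_1$ at $T=0$. They concluded that wires with many channels never become insulators [3]. Other calculations give a rate that vanishes with $T$ [4,5]. They rest on formal expansions or approximate resummations, and the reply has been that the effect is nonperturbative [6].

Two approximate theories describe the insulating side. For an isolated wire, resummed perturbation theory predicts many-body localization [7]. With a heat bath, rate equations give an Arrhenius law, caused by rare segments that have no levels near the Fermi energy [8].

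Rigorous results for interacting Hamiltonians cover ground states in strong quasiperiodic potentials [9], strongly disordered spin chains [10,11], bounded total excitation energy [12], and interactions confined to sparse sites [13]. To our knowledge none covers a weakly disordered multichannel wire with interactions everywhere, allows a general environment, or gives an activated temperature dependence. We obtain such a result here.

The wire consists of cross-sections $x=1,\dots,L$, each a copy of a connected graph with $N$ sites. An index $i$ labels a site and a spin, and $x_i$ is its coordinate. We set $\hbar=k_B=e=1$ and take

$$H=\sum_{ij}h_{ij}c_i^\dagger c_j+\sum_{i<j}v_{ij}n_in_j+\sum_in_i\Phi_i+H_{\rm env}.\tag{1}$$

The matrix $h$ has nearest-neighbour hopping $-1$ and diagonal entries $U-\mu$. The site energies $U$ are independent, with a common bounded, compactly supported density $\varrho$. We put $\nu=N\|\varrho\|_\infty$, which bounds the density of states per unit length and spin.

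The Hermitian operators $H_{\rm env}$ and $\Phi_i$ act on an environment of arbitrarily large finite dimension. *Nothing is assumed about its spectrum or locality.* It may, for example, be an interacting metallic gate whose density fluctuations produce Ohmic noise. The coupling strength is

$$\lambda=\max_i\Big(\sum_j|v_{ij}|+\|\Phi_i\|\Big).$$

Let $Q_x$ be the number of electrons in the cross-sections up to $x$. Brackets denote the average in the state $\rho=e^{-\beta H}/Z$, $\beta=1/T$, and a bar denotes the disorder average.

**Results.** *Fix $s\in(0,1)$. There are a length $\xi$ and constants $\lambda_0>0$ and $C$, depending only on $s$, $\mu$, $\varrho$ and the cross-section, with the following properties. Put $T_0=s/(6000\,\nu\xi)$ and let $0<T\le T_0/2$. If $\lambda\le\lambda_0$, then for all $L$, $x$ and real times $t\ge1$,*

$$\overline{\big\langle (Q_x(t)-Q_x)^2\big\rangle}\le C\big(t^{s}+t^2e^{-T_0/T}\big).\tag{2}$$

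*If there is no environment and $\max_i\sum_j|v_{ij}|e^{|x_i-x_j|/\xi}\le\lambda_0$, then for all $L$ the Kubo conductivity with frequency resolution $0<\eta\le1$ satisfies*

$$\overline{\sigma(T,\eta)}\le C\big(T^{-4}\eta^{1-s}+\eta^{-1}e^{-T_0/T}\big).\tag{3}$$

The length $\xi$ is a finite-size localization length of the *noninteracting* wire, defined in Section 3.1. Diffusion would make the left side of (2) grow as $t^{1/2}$, whereas (2) allows only $t^s$ up to $t=e^{T_0/2T}$. At $\eta=e^{-T_0/2T}$, eq. (3) gives $\overline\sigma\le CT^{-4}e^{-(1-s)T_0/2T}$.

Several ideas are borrowed. The rare segments are the "breaks" of hopping theory [8]. Bounding transport by rare bottlenecks follows [14] and its rigorous versions [11,13]. The fermionic expansion is standard [15,16], and was applied to systems with a global gap in [17]. Local stability of gapped regions was studied in [18]. The new step is an exponentially accurate bound on the current noise at a locally gapped segment, at $T>0$ and with no control of its surroundings.

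Section 2 derives that bound and Section 3 proves (2) and (3). Section 4 discusses experiments, and Section 5 concludes.

## 2. Influence Functional and Current Noise of a Barrier

Fix an integer $\xi\ge2$ and numbers $\delta,M>0$. For an integer $m\ge2$, let $I$ consist of the cross-sections $y<x<y+m\xi$, and let $h_I$ be the restriction of $h$ to $I$. We call $I$ an *$m$-barrier* if the resolvent exists and its blocks satisfy

$$\|(h_I-z)^{-1}(x,x')\|\le Me^{-2|x-x'|/\xi}\qquad\text{for all }|{\rm Re}\,z|\le2\delta.\tag{4}$$

In this section the potential is fixed and $\beta\delta\ge1$. Constants $C$ never depend on $m$, $\beta$, $L$ or the environment.

### 2.1. Influence functional

Feynman and Vernon integrate out the environment [19]. We integrate out the barrier instead, and leave everything else untouched.

The free barrier propagator is $G(\tau)=e^{-\tau h_I}(1+e^{-\beta h_I})^{-1}$ for $0<\tau<\beta$. It is continued antiperiodically, with $G(0)=G(0^-)$. Write it as a Cauchy integral around the two regions $\{\pm{\rm Re}\,z\ge2\delta,\ |z|\le2e^2\|h\|+4\delta\}$. Using (4) on the straight parts and the Neumann series on the arcs gives

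$$|G_{ij}(\tau)|\le Ce^{-2|x_i-x_j|/\xi-2\delta|\tau|},\tag{5}$$

where $|\tau|$ is the distance on the circle of length $\beta$.

Split $H=H_I+H_{\rm out}+\sum_\alpha V_\alpha$. Here $H_I$ is the free barrier Hamiltonian, and $H_{\rm out}$ contains no barrier operators. Each *vertex* $V_\alpha$ is a product of a coupling $g_\alpha$, a normal-ordered monomial in the barrier fields (its *legs*), and at most one outside operator of norm at most 1. There are three kinds:

- Hopping across an end of $I$ has one leg and $|g_\alpha|=1$.
- The terms $n_i\Phi_i$ and $v_{ij}n_in_j$ with $i\in I$, $j\notin I$ have two legs.
- Interactions within $I$ have four legs.

Treat the outside operators at imaginary times as symbols $O(\tau)$. Fermionic symbols anticommute with each other, and all other pairs commute. Sums and integrals of their products form a Banach algebra, in which $\|F\|$ is the total absolute value of the coefficients of $F$.

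Define $\langle F\rangle$ by time ordering, with $O(\tau)=e^{\tau H}Oe^{-\tau H}$. Below, noncommuting operators coincide in time only on sets of measure zero. Hölder's inequality for traces gives

$$|\langle F\rangle|\le\|F\|.\tag{6}$$

This is the only estimate we need for the surroundings.

A *cluster* is a list $c=((\alpha_1,\tau_1),\dots,(\alpha_k,\tau_k))$. Let $W(c)$ be the joint cumulant of the even elements $V_{\alpha_l}(\tau_l)$ with respect to the free barrier fields. It is symmetric in its $k$ entries. It equals a number $w(c)$, which depends on the times only through their differences, times the product of the outside symbols. Put

$$K=\sum_{k\ge1}\frac{(-1)^k}{k!}\sum_{\alpha_1\dots\alpha_k}\int d^k\tau\,W(c).$$

For a fixed *root* $(\alpha_1,\tau_1)$, let $\sum'_c$ denote the sum over $k$ with weight $1/(k-1)!$, together with the sum and integral over the other entries.

For a vertex $A$, define $K_A(\tau)=\sum'_c(-1)^{k-1}W(c)$ with root $(A,\tau)$. The same definition applies if $A$ is a bilinear in the barrier fields, and it extends linearly. Define $K_{AA}(\tau',\tau)$ likewise, with two fixed entries and weight $(-1)^k/(k-2)!$.

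Section 2.2 shows that these series converge absolutely. The free barrier average of $\exp(-\sum_\alpha\int V_\alpha\,d\tau)$ is then $e^K$. Indeed, if all couplings are multiplied by $\zeta$, both expressions are power series in $\zeta$ that converge for $|\zeta|\le1$, and their coefficients agree by the moment–cumulant relation.

The Dyson series therefore gives $Z\langle F\rangle=Z_0\langle e^KF\rangle_{\rm out}$. Here $Z_0$ is the partition function of $H_I+H_{\rm out}$, and the last average refers to $H_{\rm out}$. Inserting $A(\tau)$ replaces $e^K$ by $e^KK_A(\tau)$, and two insertions are treated in the same way. Hence

$$\langle A(\tau)F\rangle=\langle K_A(\tau)F\rangle,\qquad \langle A(\tau')A(\tau)\rangle=\langle K_A(\tau')K_A(\tau)+K_{AA}(\tau',\tau)\rangle.\tag{7}$$

All averages in (7) refer to the full Hamiltonian.

### 2.2. Convergence and charge conservation

We use two known facts.

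*Tree formula* [15,17]. A cumulant of $k$ fermionic monomials is a signed sum over all ways of contracting $k-1$ pairs of legs so that the monomials form a tree. Each term is the product of these $k-1$ propagators and an averaged determinant of the propagators between the remaining legs. In the determinant, a propagator joining monomials $l,l'$ is multiplied by $\Gamma_{ll'}$. The average is over a probability measure on positive semidefinite matrices $\Gamma$ with unit diagonal.

*Determinant bound* [16,17]. For the propagator of any Hermitian one-particle Hamiltonian, such a determinant with $f$ legs is at most $2^f$ in modulus.

We also need a determinant bound for $G^\theta_{ij}=e^{\theta(x_i-x_j)}G_{ij}$, $|\theta|\le1/\xi$. This is the propagator of the non-Hermitian matrix $h^\theta=e^{\theta x}h_Ie^{-\theta x}$. By (4) and the Neumann series, $\|(h^\theta-i\omega)^{-1}\|\le C/(1+|\omega|)$.

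Subtract from $G^\theta$ the propagator of the unit matrix. The difference is the Matsubara sum $T\sum_\omega e^{-i\omega(\tau-\tau')}R_{ij}(\omega)$, where

$$R(\omega)=(h^\theta-i\omega)^{-1}-(1-i\omega)^{-1},\qquad\|R(\omega)\|\le C/(1+\omega^2).$$

This sum is the scalar product of the vectors with components $(T\|R\|)^{1/2}e^{i\omega\tau}{\bf e}_i$ and $(T/\|R\|)^{1/2}e^{i\omega\tau'}R\,{\bf e}_j$. Their norms are at most a constant $C_1$, so Gram's inequality bounds its determinants by $C_1^f$. Expanding the determinant of a sum in minors gives the bound $(2+C_1)^f$ for $G^\theta$.

Put $b=2(2+C_1)$. By (5) there is a constant $a$ such that, for all $i$,

$$\sum_j\int_0^\beta d\tau\,\big(|G_{ij}(\tau)|+|G_{ji}(\tau)|\big)e^{|x_i-x_j|/\xi+\delta|\tau|}\le a.$$

We choose $\lambda_0=(b+2a)^{-3}$.

Now sum the absolute values of the trees, with an extra factor $e^{\delta|\tau-\tau'|}$ on each line. The factor $1/(k-1)!$ cancels the labellings of the vertices other than the root. Each leg either enters the determinant, at cost at most $b$, or carries a subtree. Let $Y_d$ be the supremum, over legs, of the total weight of subtrees of depth at most $d$.

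A given field $c_j$ or $c_j^\dagger$ belongs to at most one hopping vertex, and to other vertices of total coupling at most $\lambda$. A hopping vertex has no further legs. Therefore

$$Y_0=0,\qquad Y_{d+1}\le a\big[1+\lambda(b+Y_d)^3\big],$$

and $Y_d\le2a$ for all $d$. The hopping into the barrier need not be small, because it occurs only at the ends of branches.

Let $D(c)$ be the largest distance between two times in $c$. It is at most the sum of the time lengths of the tree lines, so

$${\sum_c}'|w(c)|e^{\delta D(c)}\le C|g_{\alpha_1}|.\tag{8}$$

With two fixed entries, consider the last line on the path from the first to the second. Bound it, including its exponential factor, by a constant using (5). Removing it leaves two rooted trees, one with a marked free leg. The spare factor 2 in $b$ pays for the choice of this leg. Thus, for the currents $A$ used below,

$$\|K_{AA}(\tau',\tau)\|\le Ce^{-\delta|\tau'-\tau|}.\tag{9}$$

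Next let $Q=Q_y$ be the charge to the left of the barrier. Then $[Q,V_\alpha]=q_\alpha V_\alpha$, where $q_\alpha=\pm1$ for hopping across the left end and $q_\alpha=0$ otherwise. Put $q(c)=\sum_lq_{\alpha_l}$.

A nonzero cluster has equally many creation and annihilation legs, so the net charge $q(c)$ must also pass the right end. Replacing $G$ by $G^\theta$ therefore multiplies $w(c)$ by $e^{-\theta(m\xi-2)q(c)}$. The proof of (8) applies to $G^\theta$ with $\theta=\pm1/\xi$, and yields

$${\sum_{c:\,q(c)\ne0}}'|w(c)|\le Ce^{-m}|g_{\alpha_1}|.\tag{10}$$

Long-range forces and the environment may connect the two ends of the barrier, but they carry no charge and do not spoil (10).

### 2.3. Current noise at low frequencies

The map $\mathcal L=[H,\cdot\,]$ is self-adjoint for the Hilbert–Schmidt scalar product, whose norm we write as $\|\cdot\|_2$. For a Hermitian operator $A$, the spectral measure of $\mathcal L$ in the vector $\rho^{1/2}A$ is the noise spectrum

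$$S_A(d\omega)=\sum_{\gamma\gamma'}\rho_\gamma|A_{\gamma\gamma'}|^2\,\delta(\omega-E_\gamma+E_{\gamma'})\,d\omega,$$

where $\gamma,\gamma'$ label eigenstates of $H$. We study the current $J=i[H,Q]=-i\sum_\alpha q_\alpha V_\alpha$. The aim is to reach frequencies far below $T$.

Assume $m\le\beta\delta/4$ and put $r=m/\delta\le\beta/4$. If all times in $F$ lie in $(0,\beta/2)$, let $\Psi(F)$ be $\rho^{1/2}$ times the time-ordered operator $F$. This is the thermal Osterwalder–Schrader construction [20]. It has three properties:

- Hölder's inequality gives $\|\Psi(F)\|_2\le\|F\|$.
- Shifting all times by $u$ multiplies $\Psi(F)$ by $e^{u\mathcal L}$.
- One has ${\rm Tr}\,\Psi(F)^\dagger\Psi(F')=\langle F^*F'\rangle$, where $F^*$ is the adjoint of $F$ with every $\tau$ replaced by $\beta-\tau$.

The last two also hold with $J(r)$ in place of $F$, and $\Psi(J(r))=e^{r\mathcal L}(\rho^{1/2}J)$.

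Now let $F$ be the part of $K_J(r)$ that comes from clusters with $D(c)<r$. Its times lie in $(0,2r)$. By (8), $\|F\|\le C$ and $\|K_J(r)-F\|\le Ce^{-m}$. The times $r$ and $\beta-r$ are at distance $2r$ on the circle. Equations (6), (7) and (9) give

$$\|\Psi(J(r))-\Psi(F)\|_2^2=\big\langle[K_J(\beta-r)-F^*][K_J(r)-F]+K_{JJ}(\beta-r,r)\big\rangle\le Ce^{-m}.\tag{11}$$

In $F$, symmetrize over the choice of the root among the $k$ entries. The configurations with $\tau_l=r$ are obtained from those with $\tau_1=r$ by shifting all times by $r-\tau_l$. This shift preserves the integration measure, $w(c)$ and $D(c)$. Hence

$$\Psi(F)=-i\sum_k\frac{(-1)^{k-1}}{k!}\sum_{\alpha_1\dots\alpha_k}\ \int\limits_{\tau_1=r,\ D(c)<r}\!\!d\tau_2\cdots d\tau_k\ \Big[\sum_lq_{\alpha_l}e^{(r-\tau_l)\mathcal L}\Big]\Psi(W(c)).$$

This is the central identity: *for a cluster that transfers no charge, the bracket vanishes at zero frequency.* On the spectral subspace $|\mathcal L|\le\Omega$ with $\Omega\le1/r$, the norm of the bracket is at most

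$$\big[1_{q(c)\ne0}+2\Omega D(c)\big]\sum_l|q_{\alpha_l}|.$$

Undo the symmetrization and apply (8) and (10). The projection of $\Psi(F)$ on this subspace then has norm at most $C(\Omega+e^{-m})$.

On the same subspace $\|e^{-r\mathcal L}\|\le e$. Together with (11), this gives $S_J([-\Omega,\Omega])\le C(\Omega^2+e^{-m})$ for $\Omega\le\delta/m$. For larger $\Omega$ we use $S_J(\mathbb R)\le\|J\|^2$. Thus

$$S_J([-\Omega,\Omega])\le C\,(m^2\Omega^2+e^{-m})\qquad\text{for all }\Omega>0.\tag{12}$$

In real time $Q(t)-Q=\int_0^tJ(t')dt'$, so its mean square is at most $\int S_J(d\omega)\min(t^2,4/\omega^2)$. Apply (12) to $|\omega|\le1/t$ and to the dyadic shells between $1/t$ and 1. The range $|\omega|>1$ contributes at most $4\|J\|^2$. We obtain

$$\langle(Q(t)-Q)^2\rangle\le C\,(m^2\ln2t+t^2e^{-m}),\qquad t\ge1,\quad m\le\beta\delta/4.\tag{13}$$

### 2.4. Screened interaction

Under the assumptions of (3), the clusters are also short in space. Assign to each outside operator the position of the nearest end of $I$, and let $X(c)$ be the spatial diameter of a cluster.

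In the tree sum we may insert a factor $e^{|x_i-x_j|/\xi}$ on each line and $e^{X(\alpha)/\xi}$ at each vertex. The definition of $a$ and the condition on $v_{ij}$ leave the recursion for $Y_d$ unchanged. Hence

$${\sum_c}'|w(c)|e^{X(c)/\xi}\le C|g_{\alpha_1}|e^{X(\alpha_1)/\xi}.\tag{14}$$

This has two consequences.

First, let $J'$ be the current through the middle of the barrier. A cluster rooted at $J'$ must reach an end of $I$ to contain an outside symbol. By (14), $K_{J'}(\tau)$ is a number plus a term of norm at most $Ce^{-m/2}$. Since $J'$ is a commutator with $H$, we have $\langle K_{J'}\rangle=\langle J'\rangle=0$, so the number is also at most $Ce^{-m/2}$ in modulus. Equations (7) and (9) give

$$\langle J'(\beta/2)J'\rangle\le Ce^{-m},\qquad m\le\beta\delta/2.\tag{15}$$

Second, let $A$ and $B$ be even operators acting to the left and to the right of $I$. Move the direct interaction between the two sides from $H_{\rm out}$ into $K$, where it has norm at most $C\beta e^{-m}$. The average $\langle\cdot\rangle_{\rm out}$ then factorizes.

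Write $K=K_{\rm left}+K_{\rm right}+K_\times$, where $K_\times$ collects the terms with symbols from both sides. Summing (14) over the roots gives $\|K_\times\|\le C\beta me^{-m}$. Factorization implies

$$\langle A(\tau)Be^{-K_\times}\rangle\langle e^{-K_\times}\rangle=\langle A(\tau)e^{-K_\times}\rangle\langle Be^{-K_\times}\rangle.$$

If $\|K_\times\|\le1$, then $\|e^{-K_\times}-1\|\le2\|K_\times\|$, and (6) yields

$$|\langle A(\tau)B\rangle-\langle A\rangle\langle B\rangle|\le C\beta e^{-m/2}\|A\|\|B\|.\tag{16}$$

If $\|K_\times\|>1$, this bound is trivial. So (16) holds for every $m\ge2$.

## 3. Charge Transport in a Disordered Wire

### 3.1. Barriers in a random potential

We must show that the probability of a barrier decays with $m$ much more slowly than its leakage $e^{-m}$. Extend the random potential to all $x\in\mathbb Z$. For the box $B=\{|x|<\xi\}$ define

$$\mathcal C(\xi)=\max_\pm\ \sup_{|f|\le1}\|f(h_B)(0,\pm(\xi-1))\|.$$

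Macera and Sodin [21, Theorem 2] proved that for the Anderson model on a strip with connected cross-section, this eigenfunction correlator almost surely decays exponentially with distance, even after a supremum over all intervals containing the two points. In particular $\xi\,\mathcal C(\xi)\to0$ in probability.

Put $p=s/100$. We fix an integer $\xi\ge2$ such that

$${\rm Prob}\{\mathcal C(\xi)>\delta/30\}\le p,\qquad\text{where }\delta=\frac p{12\nu\xi}.\tag{17}$$

Every sufficiently large $\xi$ qualifies, so any exponentially screened interaction can be accommodated. With this choice $T_0=\delta/5$, and $T\le T_0/2$ means $\beta\delta\ge10$.

Call a box *good* if $\mathcal C(\xi)\le\delta/30$ and $h_B$ has no eigenvalue in $[-3\delta,3\delta]$. Wegner's estimate [22] bounds the probability of such an eigenvalue by $6\delta\|\varrho\|_\infty$ times the number of sites, which is at most $p$ in total. A box is therefore good with probability at least $1-2p$.

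In a good box, for $|{\rm Re}\,z|\le2\delta$, the resolvent $R_B=(h_B-z)^{-1}$ has norm at most $1/\delta$. Its blocks from the centre to the two ends have norm at most $1/30$.

Suppose the boxes centred at $y_k=y+k\xi$, $k=1,\dots,m-1$, are all good. For $x$ in the $k$th box and ${\rm Im}\,z\ne0$, the resolvent identity reads

$$R_I(x,x')=R_B(x,x')+\sum_\pm R_B(x,y_{k\pm1}\mp1)\,R_I(y_{k\pm1},x'),$$

where each resolvent is zero outside its domain.

Take $x=y_k$ and let $g=\max_k\|R_I(y_k,x')\|e^{2|y_k-x'|/\xi}$. Then $g\le e^2/\delta+(2e^2/30)g$, so $g\le2e^2/\delta$. Using the identity again for general $x$ gives (4) with $M=e^4\delta^{-1}(1+4e^2/\delta)$. The bound is uniform in ${\rm Im}\,z$ and so extends to real $z$. Thus $I$ is an $m$-barrier.

Let $\pi_k$ be the probability that the first $k$ boxes are good. Box $k+1$ is independent of the first $k-1$ boxes, so $\pi_{k+1}\ge\pi_k-2p\,\pi_{k-1}$. Induction gives $\pi_{k+1}\ge(1-4p)\pi_k$. Hence

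$${\rm Prob}\{I\text{ is an }m\text{-barrier}\}\ge e^{-5pm}.\tag{18}$$

Starting from $x$, examine successive disjoint intervals of length $m\xi$ to the right. These trials are independent. The distance $d_x$ from $x$ to the right end of the first $m$-barrier satisfies

$${\rm Prob}\{d_x>u\}\le e^{1-u/\Lambda},\qquad\Lambda=m\xi e^{5pm}.\tag{19}$$

### 3.2. Transferred charge

If $x+d_x\le L$, let $Q$ be the charge to the left of this barrier. Otherwise let $Q=Q_L$, which is conserved. In both cases $\|Q_x-Q\|\le2Nd_x$. Equations (13) and (19) give

$$\overline{\langle(Q_x(t)-Q_x)^2\rangle}\le C\,(\Lambda^2+m^2\ln2t+t^2e^{-m}).$$

Choose $m=\min(\lceil2\ln t\rceil+2,\lfloor\beta\delta/4\rfloor)$. The first two terms are at most $Ct^{20p}\ln^32t\le Ct^s$. The last is at most $1+Ct^2e^{-\beta\delta/4}$. This proves (2).

### 3.3. Conductivity

Put $J_x=i[H,Q_x]$ and $\mathcal J=\sum_xJ_x$. The Kubo conductivity is

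$$\sigma(T,\eta)=\frac1L\sum_{\gamma\gamma'}|\mathcal J_{\gamma\gamma'}|^2\,\frac{\rho_\gamma-\rho_{\gamma'}}{E_{\gamma'}-E_\gamma}\,\frac\eta{\eta^2+(E_\gamma-E_{\gamma'})^2}\le\frac{\beta\eta}L\int\frac{S_{\mathcal J}(d\omega)}{\eta^2+\omega^2}.$$

The inequality holds because the difference quotient is at most $\beta(\rho_\gamma+\rho_{\gamma'})/2$.

Take $2\le m\le\beta\delta/2$. Let $\hat x$ be the middle of the first $m$-barrier found from $x$, or $\hat x=L$ if $x+d_x>L$. Then

$$\mathcal J=i[H,P]+\mathcal R,\qquad P=\sum_xA_x,\quad A_x=Q_x-Q_{\hat x},\quad\mathcal R=\sum_xJ_{\hat x}.$$

Since $\langle\mathcal R(\beta/2)\mathcal R\rangle=\int e^{\beta\omega/2}S_{\mathcal R}(d\omega)$, we have $S_{\mathcal R}([-T,T])\le2\langle\mathcal R(\beta/2)\mathcal R\rangle$. Splitting the integral for $\mathcal R$ at $|\omega|=T$ gives

$$\sigma\le\frac{2\beta}L\Big[\eta\,{\rm Var}\,P+\eta\beta^2\langle\mathcal R^2\rangle+\frac2\eta\langle\mathcal R(\beta/2)\mathcal R\rangle\Big].\tag{20}$$

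It remains to show that these three double sums are of order $L$. Let $u=x'-x\ge2$, and consider the following event: $d_x\le u/2$, and there is an $m'$-barrier between $x+u/2$ and $x'$, with $m'=\lceil8\ln u\rceil$. On this event the $m'$-barrier separates $A_x,J_{\hat x}$ from $A_{x'},J_{\hat x'}$.

Put $\chi_{xx'}=\min(1,\beta u^{-4})$ on this event, and $\chi_{xx'}=1$ off it or when $u<2$. Extend $\chi$ symmetrically. By (16),

$$|\langle A_xA_{x'}\rangle-\langle A_x\rangle\langle A_{x'}\rangle|\le Cd_xd_{x'}\chi_{xx'},\qquad|\langle J_{\hat x}(\tau)J_{\hat x'}\rangle|\le C\chi_{xx'}.$$

At $\tau=\beta/2$ the last correlator is a scalar product. By (15) and the Cauchy–Schwarz inequality it is also at most $Ce^{-m}$, and hence at most $Ce^{-m/2}\chi_{xx'}^{1/2}$.

For large $u$ there are of order $u/\ln u$ disjoint candidates for the $m'$-barrier. By (18), each succeeds with probability at least of order $u^{-0.4}$. Together with (19), this gives

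$$\overline{\chi_{xx'}^2}\le C\big(\beta^2u^{-8}+e^{-u/2\Lambda}+e^{-\sqrt u}\big),\qquad\sum_{x'}\Big(\overline{\chi_{xx'}^2}\Big)^{1/4}\le C\beta\Lambda.$$

Now average (20), using Hölder's inequality, $\chi\le1$ and $\overline{d_x^4}\le C\Lambda^4$:

$$\overline\sigma\le C\beta^2\Lambda\big[\eta\Lambda^2+\eta\beta^2+\eta^{-1}e^{-m/2}\big].$$

Choose $m=\min(\lceil4\ln(1/\eta)\rceil+2,\lfloor\beta\delta/2\rfloor)$. Then $\Lambda^3\le C\eta^{-60p}\ln^3(2/\eta)\le C\eta^{-s}$, so the first two terms are at most $C\beta^4\eta^{1-s}$.

If the minimum is attained by its first argument, then $e^{-m/2}\le\eta^2$ and the third term obeys the same bound. Otherwise the third term is at most $C\eta^{-1}\beta^3e^{-0.225\beta\delta}\le C\eta^{-1}e^{-\beta\delta/5}$. This proves (3).

### 3.4. Further remarks

(i) A diffusive wire with compressibility $\kappa$ has $\langle(Q_x(t)-Q_x)^2\rangle\simeq2T\kappa\sqrt{Dt/\pi}$ at long times. If this law holds at $t=e^{T_0/2T}$, then (2) with $s<1/2$ forces

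$$\kappa^2D\le CT^{-2}e^{-(1-2s)T_0/2T}.$$

A rate $1/\tau_\varphi$ that drives Thouless diffusion can therefore neither saturate nor vanish as a power of $T$.

(ii) The bounds hold to all orders in the coupling and for arbitrarily fast modes of the environment. Zero-point fluctuations do generate noise in $J$. The clusters that transfer no charge, however, contribute only the $\Omega^2$ term in (12), which describes polarization of the barrier.

(iii) The form of the second term in (3) is the best that barriers alone can give. Add a decoupled clean channel whose band begins at a large energy $\Delta$ above $\mu$. Property (4) survives, while this channel contributes of order $\eta^{-1}T^{1/2}e^{-\Delta/T}$ to $\sigma$ as $L\to\infty$.

(iv) The results have definite limits. The threshold $\lambda_0$ is small and shrinks as $\xi$ grows. They therefore test the mechanism of [3], which acts at any coupling, but do not reach the regime $L_\varphi\ll l_{\rm loc}$ predicted there for real metals. Unscreened Coulomb forces, couplings to unbounded oscillator coordinates and two-dimensional films are not covered. Nor do we control the limit $\eta\to0$ at fixed $T$.

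## 4. Discussion of Experiments

In narrow $\delta$-doped GaAs wires the resistance crosses over on cooling to an activated law, with an activation energy close to the level spacing within a localization length [23]. In [3] it was suggested that this crossover might itself be caused by quantum noise. Equations (2) and (3) show that localization of the noninteracting wire already implies an activated bound, and that weak interaction preserves it. Our $T_0\propto1/\nu\xi$ has the same form as the observed energy. The comparison is qualitative, since our constants are crude and the samples are not known to satisfy $\lambda\le\lambda_0$.

The saturation in gold wires [2] was seen at temperatures far above this level spacing, and our bounds do not identify its cause. They show that, within the model (1) at weak coupling, a saturation cannot keep the wire diffusive as $T\to0$.

## 5. Conclusions

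We have bounded charge transport in a disordered wire directly from its Hamiltonian, with Fermi statistics and interaction treated exactly. A segment without levels near the Fermi energy has a convergent influence functional, whatever surrounds it. Charge conservation makes its low-frequency current noise exponentially small, and such segments are frequent enough at any disorder to control the whole wire.

At fixed weak coupling, charge transfer is thus slower than diffusive for times exponentially long in $1/T$, for an arbitrary environment with bounded coupling. With screened interaction, the conductivity on these time scales is exponentially small.
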